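\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\setlist{itemsep=3pt,topsep=5pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\low}{low}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\WFA}{\mathrm{WFA}}
\newcommand{\extcost}{\mathrm{ExtCost}}

\title{One determinant proves the $k$-server conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coester, Koutsoupias and Zbysi\'nski recently settled the $k$-server conjecture by showing that the work function algorithm is $k$-competitive on all metric spaces. We give a simpler proof of their theorem, with the same additive constant.

Our proof has no potential function and maintains no algebraic representation of the work function. We view offline solutions as bipartite matchings and account for all requests at once, by trading one family of matchings for another. The trade is supplied by a single determinant identity, which follows from two block triangular forms. The triangle inequality then gives the competitive ratio.
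\end{abstract}

\section{Introduction}\label{sec:introduction}
In the $k$-server problem, an online algorithm controls $k$ servers in a metric space. Points of the space are requested one after another, and each must be visited by a server before the next is revealed. The algorithm pays for the distance its servers travel, and it is compared with an optimal solution that knows all requests beforehand.

Manasse, McGeoch and Sleator~\cite{MMS88} proved that no deterministic algorithm has a competitive ratio below $k$ once the space has more than $k$ points. Their \emph{$k$-server conjecture} asserts that ratio $k$ is always attainable. The first bound depending only on $k$ was exponential~\cite{FRR90}. Koutsoupias and Papadimitriou~\cite{KP95} reduced it to $2k-1$ by analyzing the \emph{work function algorithm (WFA)}. For the next three decades, ratio $k$ was known only in special cases; see~\cite{Kou09,CK21} for accounts of them.

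Coester, Koutsoupias and Zbysi\'nski~\cite{CKZ26} have now shown that WFA is $k$-competitive in general, and theirs is the only proof we are aware of. They represent the work function by a matrix over a valued field and update this matrix after every request. Their potential is the least valuation of a maximal minor in a second matrix, built from weighted quadratic products of the columns of the first.

We keep their idea of taking determinants of quadratic products, but apply it only once, to prove a lemma about matchings in an arbitrary bipartite graph. The valued field, the updates and the potential are then no longer needed. The whole proof consists of four short lemmas, two of them classical, and one summation. We prove all four.

\subsection{Preliminaries and our result}
Fix a metric space $(\mathcal M,d)$, and write $[t]=\{1,\dots,t\}$. A \emph{configuration} is a multiset of $k$ points, and $D(X,Y)$ is the least cost of a perfect matching between configurations $X$ and $Y$. The input consists of an initial configuration $C_0$ and requests $\sigma=(r_1,\dots,r_T)$. An algorithm answers $r_t$ by choosing a configuration $C_t\ni r_t$, at cost $D(C_{t-1},C_t)$.

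The \emph{work function} value $w_t(X)$ is the least cost of starting from $C_0$, serving $r_1,\dots,r_t$, and finishing at $X$. In particular, $w_0(C_0)=0$, and the offline optimum is $\OPT_{C_0}(\sigma)=\min_Xw_T(X)$. WFA chooses $C_t\ni r_t$ so as to minimize $w_t(C_t)+D(C_{t-1},C_t)$, with ties broken arbitrarily. Its total cost is $\WFA_{C_0}(\sigma)$.

As usual, we charge WFA the \emph{extended cost}
\[
\extcost_t=\sup_X\bigl(w_t(X)-w_{t-1}(X)\bigr).
\]
This is justified by a lemma of Chrobak and Larmore, whose short proof is recalled in Appendix~\ref{apx:omitted}.

\begin{lemma}[Charging the extended cost~\cite{CL92}]\label{lem:accounting}
We have $\WFA_{C_0}(\sigma)+\OPT_{C_0}(\sigma)\le\sum_{t=1}^T\extcost_t$.
\end{lemma}

Let $\cl(X)=\sum_{i<j}d(x_i,x_j)$ denote the clique weight of $X=\{x_1,\dots,x_k\}$. Our result is a new proof of the following theorem.

\begin{theorem}[\cite{CKZ26}]\label{thm:main}
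In every metric space, for every initial configuration $C_0$ and every finite request sequence $\sigma$,
\[
\WFA_{C_0}(\sigma)\le k\,\OPT_{C_0}(\sigma)+\cl(C_0).
\]
\end{theorem}

\subsection{Overview of the proof}
An offline solution is a matching: each request is matched to the place its server came from. Give a solution a score at time $t$, equal to its cost minus the total distance from $r_t$ to its $k$ final server positions. Let $\alpha_t$ be the least score of a solution for the first $t-1$ requests, and $\beta_t$ the least score of a solution for the first $t$ requests. We show that
\[
\WFA_{C_0}(\sigma)+\OPT_{C_0}(\sigma)
\le\sum_{t=1}^T\extcost_t
\le\sum_{t=1}^T(\beta_t-\alpha_t)
\le(k+1)\,\OPT_{C_0}(\sigma)+\cl(C_0).
\]
The first inequality is Lemma~\ref{lem:accounting}. The second goes back to~\cite{KP95} and takes one alternating path to prove (Section~\ref{sec:matchings}).

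The difficulty lies in the third. We are given solutions attaining $\alpha_1,\dots,\alpha_T$ and $k+1$ copies of an optimal solution, and we need solutions that certify upper bounds on $\beta_1,\dots,\beta_T$. Put $n=T+k$. After we pad the copies of the optimum with edges of cost zero, the given solutions are matchings of sizes $0,1,\dots,n$ in a bipartite graph with $n$ vertices on each side.

In Section~\ref{sec:pairs}, we show that such a family can be traded, at no extra cost, for a collection of edges indexed by the $\binom{n+1}2$ unordered pairs of vertices on one side. The reason is that each matching is a monomial in a minor of a generic matrix, and the product of these $n+1$ minors is itself a determinant whose columns are the pairs. In Section~\ref{sec:sum}, we see that some of the new edges form the $T$ solutions we need. The others pay for the distance terms in the scores, by the triangle inequality.

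\subsection{Related work}
\paragraph{The first proof.} Two ideas in this paper come from~\cite{CKZ26}: to measure server costs by the lowest-order terms of generic determinants, and to pass to quadratic polynomials, whose monomials match the symmetry of the metric. That paper also explains the connection of the first idea with valuated matroids~\cite{DW92}. What we add is Lemma~\ref{lem:pairing}, which involves neither servers nor distances, and the direct derivation of the theorem from it. These replace the construction and maintenance of the matrix in~\cite{CKZ26}, the rules for valuations of minors, the formula for the determinant of a symmetric square, and the four bounds on the potential. Of the valuation, there remains only the fact that the cheapest parts of two polynomials multiply. Our argument is still algebraic at that point, and we do not know a proof of Lemma~\ref{lem:pairing} without determinants.

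\paragraph{Work functions and matchings.} The description of offline solutions in Section~\ref{sec:schedules} is the minimum-cost flow formulation of Chrobak, Karloff, Payne and Vishwanathan~\cite{CKPV91}, written as a matching problem. The numbers $\alpha_t$ and $\beta_t$ are the values of the \emph{minimizers} of~\cite{KP95}. Lemma~\ref{lem:duality} is a form of the duality lemma in that paper, and its proof is the exchange argument behind quasiconvexity. Analyses of WFA have typically continued from there by finding a potential function, as in~\cite{KP95,BK04,CK21,HZ24}.

\paragraph{Symbolic determinants.} Reading bipartite matchings off the determinant of a matrix of indeterminates is a standard technique; see Edmonds~\cite{Edm67}. For nested sets $F_t$, the matrix in Lemma~\ref{lem:det} is Macaulay's matrix~\cite{Mac02} of $n$ linear forms in degree two; see~\cite{DD01} for such matrices in general. The extension to arbitrary sets rests on Jacobi's complementary minor formula. We claim no novelty for the identity itself.

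\section{From work functions to matchings}\label{sec:matchings}
Name the initial points $p_{1-k},\dots,p_0$, put $p_t=r_t$ for $t\in[T]$, and let $U_t=\{1-k,\dots,t\}$. We work with these indices, which stay distinct even when points coincide. We abbreviate
\[
d(u,v)=d(p_u,p_v),\qquad d(u,E)=\sum_{e\in E}d(u,e),
\]
and let a set of $k$ indices stand for the corresponding configuration.

\subsection{An offline solution as a matching}\label{sec:schedules}
A \emph{$t$-schedule} is an injective map $f\colon[t]\to U_t$ with $f(s)<s$ for all $s$. It says that request $s$ is served by the server last placed at index $f(s)$. Its cost and its set of \emph{ends} are
\[
c(f)=\sum_{s=1}^td(f(s),s),\qquad E(f)=U_t\setminus f([t]).
\]
There are exactly $k$ ends, and $t$ is one of them. For every configuration $X$,
\begin{equation}\label{eq:work}
w_t(X)=\min\bigl\{c(f)+D(E(f),X): f\text{ is a $t$-schedule}\bigr\}.
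\end{equation}
Indeed, a schedule splits $U_t$ into $k$ increasing chains leading from $U_0$ to $E(f)$, and the servers can follow these chains and then move to $X$. Conversely, given any solution, assign each request to one server that covers it. Shortcut the route of each server to its initial point, its assigned requests and its final point. This does not increase the cost, and the result is a schedule followed by a move to $X$.%
\footnote{In~\cite{CKZ26}, configurations are restricted to $k$-element subsets of $U_T$. Schedules pass only through such configurations, so~\eqref{eq:work} and all our proofs also apply under that convention.}

\subsection{The extended cost as a difference of two minima}
For $t\in[T]$, define
\begin{align*}
\alpha_t&=\min\bigl\{c(f)-d(t,E(f)): f\text{ is a $(t-1)$-schedule}\bigr\},\\
\beta_t&=\min\bigl\{c(f)-d(t,E(f)): f\text{ is a $t$-schedule}\bigr\}.
\end{align*}

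\begin{lemma}[Duality, cf.~\cite{KP95}]\label{lem:duality}
For every $t\in[T]$, we have $\extcost_t\le\beta_t-\alpha_t$.
\end{lemma}
\begin{proof}
Fix a configuration $X$. Let $f$ be a $t$-schedule attaining $\beta_t$, and let $g$ be a $(t-1)$-schedule attaining $w_{t-1}(X)$ in~\eqref{eq:work}.

Follow the alternating path from request $t$: put $t_0=t$, and while $f(t_i)$ lies in the image of $g$, define $t_{i+1}$ by $g(t_{i+1})=f(t_i)$. This step is injective and never returns to $t$, so the path stops at some $t_m$. Then $e=f(t_m)$ belongs to $E(g)$.

Now exchange the edges of $f$ and $g$ on this path. That is, let $g'$ agree with $f$ on $t_0,\dots,t_m$ and with $g$ on the rest of $[t]$, and let $f'$ agree with $g$ on $t_1,\dots,t_m$ and with $f$ on the rest of $[t-1]$. Then $g'$ is a $t$-schedule, $f'$ is a $(t-1)$-schedule, and
\[
E(g')=E(g)-e+t,\qquad E(f')=E(f)-t+e,\qquad c(f')+c(g')=c(f)+c(g).
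\]
By the first two equations,
\[
w_t(X)\le c(g')+D(E(g),X)+d(t,e),\qquad
\alpha_t\le c(f')-d(t,E(f))-d(t,e).
\]
Adding these and using the third equation gives $w_t(X)+\alpha_t\le w_{t-1}(X)+\beta_t$.
\end{proof}

\section{From matchings to unordered pairs}\label{sec:pairs}
This section is independent of the $k$-server problem. Let $U$ be any set of $n$ elements, and let $F_1,\dots,F_{n+1}\subseteq U$ satisfy $|F_t|=n+1-t$. The sets need not be nested. We call $(t,u)$ a \emph{slot} if $u\in F_t$. A \emph{pair} is an unordered pair $\{u,v\}$ of elements of $U$, where $u=v$ is allowed. There are $\binom{n+1}2$ slots and equally many pairs.

\subsection{A product of minors as a determinant}
Let $A=(a_{vt})_{v\in U,\,t\in[n]}$ be a matrix of independent indeterminates. Let $\Delta_t$ be its minor on the rows $U\setminus F_t$ and the columns $[t-1]$. Thus $\Delta_1=1$ and $\Delta_{n+1}=\det A$.

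Define a square matrix $G$ with a row for each slot and a column for each pair. Row $(t,u)$ has the entry $a_{vt}$ in column $\{u,v\}$, for every $v\in U$, and zeros elsewhere. For example, take $U=F_1=\{1,2\}$ and $F_2=\{1\}$. With rows $(1,1),(1,2),(2,1)$ and columns $\{1,1\},\{1,2\},\{2,2\}$, we get
\[
\det G=\det\begin{pmatrix}a_{11}&a_{21}&0\\0&a_{11}&a_{21}\\a_{12}&a_{22}&0\end{pmatrix}
=-a_{21}(a_{11}a_{22}-a_{21}a_{12})=-\Delta_2\Delta_3.
\]

\begin{lemma}[Factorization]\label{lem:det}
For every choice of the sets $F_t$, we have $\det G=\pm\Delta_1\Delta_2\cdots\Delta_{n+1}$.
\end{lemma}
\begin{proof}
Over the field of rational functions in the $a_{vt}$, take variables $x_u$, $u\in U$, and linear forms $y_t=\sum_va_{vt}x_v$, $t\in[n]$. Row $(t,u)$ of $G$ lists the coefficients of $y_tx_u$ in the basis of quadratic monomials. Since $A$ is invertible, we can write $x_u=\sum_sb_{us}y_s$. Hence the products $y_ty_s$ with $t\le s$ are a second basis of the same space.

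Express the rows in this second basis, as $y_tx_u=\sum_sb_{us}y_ty_s$. Group the rows by $t$, and the basis elements by their smaller index. Terms with $s\ge t$ lie in group $t$, and terms with $s<t$ lie in earlier groups. The matrix is therefore block triangular, with square diagonal blocks
\[
B_t=(b_{us})_{u\in F_t,\ s\ge t},\qquad t\in[n].
\]
The $n$ linear forms $y_1,\dots,y_{t-1}$ and $x_u$, $u\in F_t$, have determinant $\det B_t$ in the basis $(y_s)$ and determinant $\pm\Delta_t$ in the basis $(x_v)$. So $\det B_t=\pm\Delta_t/\det A$. Neither $\det A$ nor the change between the two quadratic bases depends on the sets $F_t$. It follows that
\[
\det G=\pm\kappa\,\Delta_1\cdots\Delta_{n+1},
\]
where $\kappa$ is the same for all choices of these sets.

To find $\kappa$, identify $U$ with $[n]$ and choose $F_t=\{t,\dots,n\}$. The slots are now the $(t,u)$ with $t\le u$. This time stay in the monomial basis, group the rows by $u$, and group the monomials by their larger index. In $y_tx_u=\sum_va_{vt}x_vx_u$, terms with $v\le u$ lie in group $u$, and the others lie in later groups. So $G$ is block triangular. Its diagonal blocks are $(a_{vt})_{v,t\le u}$ for $u\in[n]$, with determinants $\Delta_{u+1}$. Hence $\kappa=\pm1$.
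\end{proof}

\subsection{A cheap term of the determinant}
Consider a bipartite graph whose sides are disjoint copies of $U$ and $[n]$, with a real cost $c(v,t)$ on each edge. A \emph{matching of $[t]$} is an injective map $f$ sending each $s\in[t]$ to a neighbor $f(s)\in U$. Its cost is $c(f)=\sum_sc(f(s),s)$.

\begin{lemma}[Pairing]\label{lem:pairing}
For $t=1,\dots,n+1$, let $f_t$ be a matching of $[t-1]$, and let $F_t\subseteq U$ be the complement of its image. One can choose a neighbor $h_u(t)\in U$ of $t$ for every slot $(t,u)$ so that
\begin{enumerate}[label=\textup{(\roman*)}]
\item the map $(t,u)\mapsto\{u,h_u(t)\}$ is a bijection from slots to pairs, and
\item $\displaystyle\sum_{t=1}^n\sum_{u\in F_t}c(h_u(t),t)\le\sum_{t=1}^{n+1}c(f_t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:det} is an identity of polynomials, so it remains true when we set $a_{vt}=0$ for all non-edges. Give each remaining variable $a_{vt}$ the cost $c(v,t)$, and each monomial the total cost of its factors, counted with multiplicity. For a nonzero polynomial $P$, let $\low(P)$ be the least cost of a monomial in $P$. Then $\low(PQ)=\low(P)+\low(Q)$, because the least-cost parts of $P$ and $Q$ have a nonzero product.

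The matching $f_t$ contributes a monomial of cost $c(f_t)$ to $\Delta_t$. It does not cancel, since different matchings give different monomials. Thus $\Delta_t\ne0$ and $\low(\Delta_t)\le c(f_t)$. By Lemma~\ref{lem:det}, the polynomial $\det G$ contains a monomial of cost at most $\sum_tc(f_t)$.

This monomial comes from at least one nonzero term in the expansion of $\det G$ over bijections from rows to columns. By the definition of $G$, that term sends each slot $(t,u)$ to a pair $\{u,h_u(t)\}$ with $h_u(t)$ a neighbor of $t$, and it equals $\pm\prod_{(t,u)}a_{h_u(t),t}$. This gives both (i) and (ii).
\end{proof}

\section{Paying for all requests at once}\label{sec:sum}
We return to the servers, and write $\OPT$ for $\OPT_{C_0}(\sigma)$. Since clique weights are nonnegative, the next statement implies Theorem~\ref{thm:main}. It is the sharper form that is also obtained in~\cite{CKZ26}.

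\begin{theorem}\label{thm:sharp}
If $X_T$ minimizes $w_T$, then
\begin{align}
\sum_{t=1}^T\extcost_t&\le(k+1)\,\OPT+\cl(C_0)-\cl(X_T),\label{eq:ext}\\
\WFA_{C_0}(\sigma)&\le k\,\OPT+\cl(C_0)-\cl(X_T).\label{eq:wfa}
\end{align}
\end{theorem}
\begin{proof}
By~\eqref{eq:work}, there is a $T$-schedule $f^*$ of cost $\OPT$ whose ends $e_1,\dots,e_k$ form the configuration $X_T$. Extend the sequence of points by $p_{T+i}=p_{e_i}$ for $i\in[k]$. Put $n=T+k$ and $U=U_T$. Join $v\in U$ to $t\in[n]$ whenever $v<t$, by an edge of cost $d(v,t)$. We apply Lemma~\ref{lem:pairing} to the following matchings.
\begin{itemize}
\item For $t\in[T]$, let $f_t$ be a $(t-1)$-schedule attaining $\alpha_t$.
\item For $i\in[k+1]$, let $f_{T+i}$ extend $f^*$ by $T+j\mapsto e_j$ for $1\le j<i$. The added edges cost zero, so $c(f_{T+i})=\OPT$.
\end{itemize}
Write $E_t=\{u\in F_t:u<t\}$. Then $E_t=E(f_t)$ for $t\in[T]$, and $E_{T+i}=\{e_i,\dots,e_k\}$ for $i\in[k]$. Consequently,
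\begin{equation}\label{eq:given}
\sum_{t=1}^{n+1}c(f_t)-\sum_{t=1}^nd(t,E_t)=\sum_{t=1}^T\alpha_t+(k+1)\,\OPT-\cl(X_T).
\end{equation}
Let $h_u(t)<t$ be the neighbors provided by the lemma. We split the slots into two kinds.

\emph{The slots with $t\le u$ form schedules.} The image of $f_t$ contains only indices below $t$, so every $(t,u)$ with $1\le t\le u\le T$ is a slot. For $u\in[T]$, let $g_u$ be the restriction of $h_u$ to $[u]$. It is injective by (i), so it is a $u$-schedule. Therefore
\begin{equation}\label{eq:first}
\sum_{\text{slots},\ t\le u}d(h_u(t),t)=\sum_{u=1}^Tc(g_u)\ge\sum_{u=1}^T\beta_u+\sum_{u=1}^Td(u,E(g_u)).
\end{equation}

\emph{The slots with $u<t$ take the remaining pairs.} List the pairs as $\{u,v\}$ with $v\le u$. Slots of the first kind take exactly those with $u\in[T]$ and $v$ in the image of $g_u$. What remains are the pairs with $u\in[T]$ and $v\in E(g_u)$, and the pairs within $U_0$. By (i), each of these is taken exactly once by a slot of the second kind. The triangle inequality now gives
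\begin{align}
\sum_{\text{slots},\ u<t}d(h_u(t),t)
&\ge\sum_{\text{slots},\ u<t}\bigl(d(t,u)-d(u,h_u(t))\bigr)\notag\\
&=\sum_{t=1}^nd(t,E_t)-\sum_{u=1}^Td(u,E(g_u))-\cl(C_0).\label{eq:second}
\end{align}

Add~\eqref{eq:first} and~\eqref{eq:second}. The terms $d(u,E(g_u))$ cancel, and (ii) yields
\[
\sum_{t=1}^{n+1}c(f_t)-\sum_{t=1}^nd(t,E_t)\ge\sum_{t=1}^T\beta_t-\cl(C_0).
\]
Comparing with~\eqref{eq:given}, we obtain
\[
\sum_{t=1}^T(\beta_t-\alpha_t)\le(k+1)\,\OPT+\cl(C_0)-\cl(X_T).
\]
Lemma~\ref{lem:duality} turns this into~\eqref{eq:ext}, and Lemma~\ref{lem:accounting} then gives~\eqref{eq:wfa}.
\end{proof}

\appendix

\section{Omitted proof}\label{apx:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:accounting}]
Let $f$ be a $t$-schedule attaining $w_t(C_{t-1})$ in~\eqref{eq:work}. The configuration $E(f)$ contains $r_t$, so it was among the choices open to WFA at time $t$. Since $w_t(E(f))\le c(f)$, we have
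\[
w_t(C_t)+D(C_{t-1},C_t)\le c(f)+D(C_{t-1},E(f))=w_t(C_{t-1})\le w_{t-1}(C_{t-1})+\extcost_t.
\]
Sum over $t$, and use $w_0(C_0)=0$ and $w_T(C_T)\ge\OPT_{C_0}(\sigma)$.
\end{proof}

\end{document}
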